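\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Op}{\mathfrak{Op}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Spectral and scattering theory for perturbed \\ topological crystals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
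\maketitle

\begin{abstract}
We give a short proof of the theorem of Richard and Tsuzu on the spectrum and the wave operators of a topological crystal perturbed by infinitely many new edges. It uses neither stratifications nor Mourre theory. The thresholds are the critical values of a single Rayleigh quotient. Away from them, a small imaginary shift of the quasi-momentum gives a propagation estimate which is insensitive to band crossings, and the argument of Enss then yields all the conclusions. One hypothesis of the theorem turns out to be unnecessary, and another one is weakened.
\end{abstract}

\section{Introduction}\label{sec_intro}

Let $H_0$ be a periodic Schr\"odinger operator on a topological crystal. Let $H$ be obtained from it by changing the weights and the potential, by deleting finitely many edges, and by adding possibly infinitely many. Under short-range conditions, Richard and Tsuzu \cite[Thm.~2.2]{RT} proved that three properties hold outside a discrete set of thresholds: the eigenvalues of $H$ are locally finite in number and multiplicity, there is no singular continuous spectrum, and the wave operators exist and are complete. The purpose of this paper is to prove their theorem by a direct argument.

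Here is a typical perturbation. It is treated in \cite{RT} for $\alpha<-d-2$.

\begin{Example}\label{ex_all}
Give weight $1$ to the vertices and edges of the lattice $\Z^d$. Join each pair of distinct vertices $x,y$ by one new edge, of weight at most $C(1+|x|)^\alpha(1+|y|)^\alpha$. If $\alpha<-d-1$, then Theorem \ref{thm_main} below applies.
\end{Example}

The difficulty lies in the unperturbed operator. It is unitarily equivalent to multiplication by a matrix $h(\xi)$ depending on $\xi\in\T^d$, and the eigenvalues of $h(\xi)$ may cross at all energies of an interval. The crossings therefore cannot be discarded with the thresholds. We never separate the crossing eigenvalues, and proceed in three steps.
\begin{enumerate}
\item The function $\tr(B^*h(\xi)B)$, with $B$ a matrix of Hilbert--Schmidt norm $1$, has finitely many critical values. At any other energy $\lambda$, and at any $\xi$, some directional derivative of $h$ is positive definite on the whole of $\ker(h(\xi)-\lambda)$.
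\item An imaginary shift of $\xi$ in this direction damps the evolution. Hence waves leave a half-space at a positive speed, with an error $O(t^{-2})$.
\item This splits states into outgoing and incoming parts. The spectral statements and completeness then follow from one identity modulo compact operators, namely \eqref{eq_key}.
\end{enumerate}
Apart from basic operator theory, the only results quoted are the theorems of Sard and of Tarski--Seidenberg, each used once.

Let us compare this with earlier work. The proof in \cite{RT}, which is the only one we know of, rests on the conjugate operator of Parra and Richard \cite{PR}. Following G\'erard and Nier \cite{GN98}, that operator is built from a subanalytic stratification of the Bloch variety and of its projection on the energy axis. One then needs toroidal pseudodifferential operators, the $C^{1,1}$ version of Mourre theory, and a completeness criterion in real interpolation spaces \cite{ABG}. The regularity of $H_0$ with respect to the conjugate operator of \cite{GN98} was later found to be problematic, and a more elaborate construction is given in \cite{GN23}. None of this material is used below. Long-range scattering on general lattices is studied in \cite{Ta}, at energies where the bands do not branch.

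Several ideas are borrowed. The positivity in step 1 is the microhyperbolicity condition of Ivrii \cite{Iv}, see also \cite[Lem.~A.1]{ADF}. It is deduced from the stratification in \cite[Prop.~2.1]{GN23}. Its dual formulation with positive semidefinite matrices appears in the work of Berkolaiko and Zelenko \cite[Sec.~1.1]{BZ} on Morse theory for eigenvalues. The finiteness of the set of critical values of a polynomial is classical \cite[\S 2]{Mi}. Step 2 combines the exponential weights of Combes and Thomas \cite{CT} with an almost analytic extension of first order, see \cite[Chap.~8]{DS}. Step 3 is the method of Enss \cite{En}, in the streamlined form which grew out of \cite{Si,Mo,Da,Pe}. What we believe to be new is the description of the thresholds by one matrix Rayleigh quotient, and its use to carry the method of Enss through arbitrary band crossings.

Section \ref{sec_main} contains the framework and the statement. Steps 1 and 2, which concern only $H_0$, occupy Section \ref{sec_free}. In Section \ref{sec_proof} we estimate the perturbation, carry out step 3, and check the example.

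As a final remark, Mourre theory also provides a limiting absorption principle, and it covers the long-range potentials of \cite{PR}. These are not part of the theorem of \cite{RT}, and we do not address them.

\section{Framework and main result}\label{sec_main}

We recall the setting of \cite{RT}, and then state the theorem.

\subsection{General graphs}

Let $X=(V(X),E(X))$ be a graph, possibly with loops and multiple edges. Each edge gives two oriented edges $\e$ and $\overline\e$. We write $o(\e)$ and $t(\e)$ for the origin and the terminus of $\e$, $A(X)$ for the set of oriented edges, and $A(X)_x$ for those with origin $x$. For a set $F$ of edges, $A(F)$ and $A(F)_x$ are defined in the same way.

A measure $m$ on $X$ assigns a weight $m(x)>0$ to each vertex and a weight $m(\e)=m(\overline\e)\geq0$ to each edge. We set
$$
p(\e):=\frac{m(\e)}{m(o(\e))},\qquad \deg_m(x):=\sum_{\e\in A(X)_x}p(\e).
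$$
Let $\ell^2(X,m)$ be the Hilbert space with norm given by $\|f\|^2=\sum_x m(x)|f(x)|^2$. If $\deg_m$ is bounded, the Laplacian
$$
[\Delta(X,m)f](x):=\sum_{\e\in A(X)_x}p(\e)\big(f(t(\e))-f(x)\big)
$$
is bounded on this space by the Cauchy--Schwarz inequality, and it is self-adjoint.

\subsection{Topological crystals}

A topological crystal is a regular covering $X$ of a finite graph whose transformation group is isomorphic to $\Z^d$, see \cite{Su}. We use only the following features of this setting. The graph $X$ is locally finite, $\Z^d$ acts on it by automorphisms, and there are vertices $x_1,\dots,x_n$ such that each vertex is written in a unique way as $x=\mu x_j$ with $\mu\in\Z^d$. We put $\lfloor x\rfloor:=\mu$, and abbreviate the Euclidean norm $|\lfloor x\rfloor|$ to $|x|$.

Given a periodic measure $m_0$ on $X$ and a periodic function $R_0:V(X)\to\R$, we set $p_0(\e):=m_0(\e)/m_0(o(\e))$ and
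\begin{equation}\label{eq_H0}
H_0:=-\Delta(X,m_0)+R_0\qquad\text{in }\ell^2(X,m_0).
\end{equation}

\subsection{Perturbations of topological crystals}

Let $F_-\subset E(X)$ be finite, and let $F_+$ be a possibly infinite set of new edges between vertices of $X$. Denote by $\X$ the graph with vertices $V(X)$ and edges $(E(X)\setminus F_-)\cup F_+$. Let $m$ be a measure on $\X$ with $\deg_m$ bounded, let $R:V(X)\to\R$ be bounded, and set
\begin{equation}\label{eq_H}
H:=-\Delta(\X,m)+R\qquad\text{in }\ell^2(\X,m).
\end{equation}
We also need the partial degree $\deg_{F_+}(x):=\sum_{\e\in A(F_+)_x}p(\e)$, and the unitary map $\J f:=(m_0/m)^{1/2}f$ from $\ell^2(X,m_0)$ to $\ell^2(\X,m)$. For a self-adjoint operator $S$, the symbols $E^S$, $\HH_{ac}(S)$ and $P_{ac}(S)$ denote its spectral measure, its absolutely continuous subspace, and the projection on this subspace.

\begin{Theorem}\label{thm_main}
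Let $H_0$ and $H$ be given by \eqref{eq_H0} and \eqref{eq_H}, and assume that
\begin{align}
&\int_1^\infty\dd r\sup_{\substack{\e\in A(X)\setminus A(F_-)\\ r<|o(\e)|<2r}}|p(\e)-p_0(\e)|<\infty,\label{eq_C1}\\
&\int_1^\infty\dd r\sup_{r<|x|<2r}\deg_{F_+}(x)<\infty,\label{eq_C2}\\
&\int_1^\infty\dd r\sup_{x\in V(X)}\ \sum_{\substack{\e\in A(F_+)_x\\ r\leq|t(\e)|\leq2r}}p(\e)<\infty,\label{eq_C3}\\
&\int_1^\infty\dd r\sup_{r<|x|<2r}|R(x)-R_0(x)|<\infty.\label{eq_C4}
\end{align}
Then there is a finite set $\tau\subset\R$, depending only on $H_0$, such that for every closed interval $I\subset\R\setminus\tau$:
\begin{enumerate}
\item $H_0$ has no eigenvalue in $I$, and $H$ has finitely many, counted with multiplicity;
\item $\sigma_{sc}(H_0)\cap I=\sigma_{sc}(H)\cap I=\emptyset$;
\item the local wave operators
$$
W_\pm(H,H_0;\J,I):=\slim_{t\to\pm\infty}e^{itH}\J e^{-itH_0}E^{H_0}(I)
$$
exist, and both have range $E^H(I)\HH_{ac}(H)$.
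\end{enumerate}
\end{Theorem}

This statement contains \cite[Thm.~2.2]{RT}. Conditions \eqref{eq_C1}, \eqref{eq_C2} and \eqref{eq_C4} are the same as there. In place of \eqref{eq_C3}, that theorem assumes the integrability of the square root of the integrand. This is a stronger requirement, since the integrand is bounded by $\sup\deg_m$. For assertion 3 it also assumes a weighted bound on the new edges, which is not needed here.

\section{Thresholds and propagation estimates}\label{sec_free}

Multiplication by $m_0^{1/2}$ and by $m^{1/2}$ identifies $\ell^2(X,m_0)$ and $\ell^2(\X,m)$ with the unweighted space
$$
\HH:=\ell^2(V(X))=\ell^2(\Z^d;\C^n).
$$
We work in $\HH$ from now on. The map $\J$ becomes the identity, and
\begin{equation}\label{eq_kernel}
[H\varphi](x)=\big(\deg_m(x)+R(x)\big)\varphi(x)-\sum_{\e\in A(\X)_x}\sqrt{p(\e)p(\overline\e)}\;\varphi(t(\e)).
\end{equation}
The same formula holds for $H_0$, with $X,m_0,p_0,R_0$. We write $N$ for the position operator, that is, multiplication by $\mu\in\Z^d$, and $\one(\cdots)$ for characteristic functions of $N$.

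Let $\T^d:=\R^d/2\pi\Z^d$, with normalized measure. For a bounded measurable function $b:\T^d\to M_n(\C)$, let $\Op(b)$ be the operator in $\HH$ with kernel $\hat b(\mu-\nu)$, where $\hat b(\mu):=\int_{\T^d}\dd\xi\,e^{i\xi\cdot\mu}b(\xi)$. Fourier series turn $\Op(b)$ into multiplication by $b$, so that $\|\Op(b)\|\leq\sup\|b\|$.

Since $H_0$ commutes with translations and has finite range, $H_0=\Op(h)$ for a matrix-valued trigonometric polynomial $h$. The function $h$ extends holomorphically to $\C^d$, and $h(\xi)$ is Hermitian for real $\xi$. Nothing else about $H_0$ is used in this section. For $w\in\R^d$ we write $\partial_w:=w\cdot\nabla_\xi$.

\subsection{Thresholds}

\begin{Lemma}\label{lem_tau}
There is a finite set $\tau\subset\R$ with the following property. For every $\lambda\in\R\setminus\tau$ and $\xi\in\T^d$, there is a unit vector $w\in\R^d$ such that
\begin{equation}\label{eq_pos}
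u^*\,\partial_wh(\xi)\,u>0\qquad\text{for all }u\in\ker\big(h(\xi)-\lambda\big)\setminus\{0\}.
\end{equation}
\end{Lemma}

\begin{proof}
Consider the sphere $\mathbb S:=\{B\in M_n(\C)\mid\tr(B^*B)=1\}$, and let $\tau$ be the set of critical values of the smooth function
$$
\T^d\times\mathbb S\ni(\xi,B)\mapsto\tr\big(B^*h(\xi)B\big)\in\R.
$$
For fixed $\xi$, this is the Rayleigh quotient of the self-adjoint map $B\mapsto h(\xi)B$. Thus $\lambda\in\tau$ if and only if some pair $(\xi,B)$ satisfies
\begin{equation}\label{eq_crit}
\tr(B^*B)=1,\qquad h(\xi)B=\lambda B,\qquad \tr\big(B^*\nabla h(\xi)B\big)=0.
\end{equation}
These equations are polynomial in $\lambda$, in the points $(\cos\xi_j,\sin\xi_j)$ of the unit circle, and in the real and imaginary parts of $B$. Hence $\tau$ is the projection of a real algebraic set on a coordinate axis. By the Tarski--Seidenberg theorem \cite[Thm.~2.2.1]{BCR}, such a projection is a finite union of points and intervals. By Sard's theorem \cite{Sa}, the critical values of a smooth real function on a compact manifold form a Lebesgue null set. Therefore $\tau$ is finite.

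Now let $\lambda\notin\tau$. If $\ker(h(\xi)-\lambda)=\{0\}$, any $w$ will do. Otherwise
$$
Q:=\big\{\tr\big(\rho\,\nabla h(\xi)\big)\ \big|\ \rho\geq0,\ \tr\rho=1,\ \Ran\rho\subset\ker(h(\xi)-\lambda)\big\}
$$
is a non-empty compact convex subset of $\R^d$. It does not contain $0$, since $B=\rho^{1/2}$ would then solve \eqref{eq_crit}. So there is a unit vector $w$ with $w\cdot v>0$ for all $v\in Q$. The choice $\rho=uu^*/|u|^2$ gives \eqref{eq_pos}.
\end{proof}

The reason for using matrices $B$ rather than vectors is that it makes $Q$ convex.

Although we shall not need it, we note that $\tau$ is contained in the threshold set defined by stratification in \cite{GN98,GN23}. Indeed, suppose that $\lambda$ lies outside the latter set and is an eigenvalue of $h(\xi)$, with eigenprojection $\Pi$. Then $(\xi,\lambda)$ lies on a smooth curve $(\xi(s),\lambda(s))$ of eigenvalues of constant multiplicity with $\lambda'\neq0$. Differentiation along this curve gives $\Pi\,\partial_{\xi'}h\,\Pi=\lambda'\Pi$, which rules out \eqref{eq_crit}.

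\subsection{Outgoing and incoming states}

\begin{Lemma}\label{lem_prop}
Let $\lambda\in\R\setminus\tau$ and $\xi_0\in\T^d$, and let $w$ be a unit vector satisfying \eqref{eq_pos} at $\xi_0$. There exist an open interval $J\ni\lambda$, an open neighborhood $U$ of $\xi_0$ and $c>0$ with the following property. For every $\chi\in C_c^\infty(U)$ and $r\geq0$, there is a constant $C$ such that
\begin{equation}\label{eq_prop}
\big\|\one(|N|\leq c|t|)\,e^{-itH_0}\,\Op(\chi)E^{H_0}(J)\,\one(\pm w\cdot N\geq-r)\big\|\leq Ct^{-2}\qquad\text{for }\pm t>0.
\end{equation}
\end{Lemma}

\begin{proof}
It suffices to treat $t>0$. The other case follows on replacing $(h,\lambda,w)$ by $(-h,-\lambda,-w)$, which preserves \eqref{eq_pos}.

\emph{(i) Damping.} Choose $J=(\lambda-\varepsilon,\lambda+\varepsilon)$ such that $h(\xi_0)$ has no eigenvalue in $\overline J\setminus\{\lambda\}$. For $\zeta\in\C^d$ near $\xi_0$, the Riesz projection
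$$
\Pi(\zeta):=\frac1{2\pi i}\oint_{|z-\lambda|=\varepsilon}\dd z\,\big(z-h(\zeta)\big)^{-1}
$$
is holomorphic and commutes with $h(\zeta)$. For real $\zeta$ it is the spectral projection of $h(\zeta)$ for $J$.

By \eqref{eq_pos}, there is $c>0$ with $u^*\partial_wh(\xi_0)u\geq4c|u|^2$ on $\Ran\Pi(\xi_0)$. A vector $u\in\Ran\Pi(\zeta)$ lies within distance $\|\Pi(\zeta)-\Pi(\xi_0)\|\,|u|$ of this subspace. By continuity and Taylor's formula, we can thus choose a small ball $U$ around $\xi_0$ and $\delta>0$ such that
$$
\|\Pi(\zeta)\|\leq2,\qquad u^*\partial_wh(\xi)u\geq3c|u|^2,\qquad\|h(\zeta)-h(\xi)+is\,\partial_wh(\xi)\|\leq cs
$$
whenever $\xi\in U$, $0\leq s\leq\delta$, $\zeta=\xi-isw$ and $u\in\Ran\Pi(\zeta)$. Since $h(\xi)$ is Hermitian, it follows that $\im\big(u^*h(\zeta)u\big)\leq-2cs|u|^2$. The vector $u_t:=e^{-ith(\zeta)}u$ stays in $\Ran\Pi(\zeta)$, and so
$$
\frac{\dd}{\dd t}|u_t|^2=2\im\big(u_t^*h(\zeta)u_t\big)\leq-4cs|u_t|^2.
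$$
The holomorphic function $a_t(\zeta):=e^{-ith(\zeta)}\Pi(\zeta)$ therefore satisfies
\begin{equation}\label{eq_damp}
\|a_t(\xi-isw)\|\leq2e^{-2cst}\qquad\text{for }\xi\in U,\ 0\leq s\leq\delta,\ t\geq0.
\end{equation}

\emph{(ii) Shift of the quasi-momentum.} Fix $t>0$. For $0\leq s\leq\delta$, define two smooth functions on $\T^d$, supported in $U$, by
\begin{align*}
b_s(\xi)&:=\big(\chi(\xi)-is\,\partial_w\chi(\xi)\big)\,a_t(\xi-isw),\\
q_s(\xi)&:=s\,\partial_w^2\chi(\xi)\,a_t(\xi-isw).
\end{align*}
Note that $\Op(b_0)=e^{-itH_0}\Op(\chi)E^{H_0}(J)$. Since $a_t$ is holomorphic, $\partial_s+i\partial_w$ annihilates $a_t(\xi-isw)$, and hence $(\partial_s+i\partial_w)b_s=q_s$. After an integration by parts in $\xi$, this reads
\begin{equation}\label{eq_shift}
\partial_s\big(e^{sw\cdot\mu}\,\hat b_s(\mu)\big)=e^{sw\cdot\mu}\,\hat q_s(\mu)\qquad\text{for all }\mu\in\Z^d.
\end{equation}
Set $L_s:=\one(|N|\leq ct)\,e^{sw\cdot N}$ and $M_s:=e^{-sw\cdot N}\one(w\cdot N\geq-r)$, so that $\|L_s\|\leq e^{cst}$ and $\|M_s\|\leq e^{\delta r}$. Replace $\mu$ by $\mu-\nu$ in \eqref{eq_shift} and integrate in $s$. This gives, between finitely supported vectors,
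$$
L_0\Op(b_0)M_0=L_\delta\Op(b_\delta)M_\delta-\int_0^\delta\dd s\,L_s\Op(q_s)M_s.
$$
The left-hand side is the operator in \eqref{eq_prop}. By \eqref{eq_damp}, its norm is at most
$$
C'\Big(e^{-c\delta t}+\int_0^\delta\dd s\,s\,e^{-cst}\Big)\leq Ct^{-2},
$$
with constants independent of $t$.
\end{proof}

\begin{Proposition}\label{prop_inout}
For every $\lambda\in\R\setminus\tau$ there exist an open interval $J\ni\lambda$, a constant $c>0$ and bounded operators $P_+$ and $P_-$ such that:
\begin{enumerate}
\item[(a)] $G:=P_++P_-$ is self-adjoint, and $GE^{H_0}(J)=E^{H_0}(J)$;
\item[(b)] $\|\one(|N|\leq c|t|)\,e^{-itH_0}P_\pm\|=O(t^{-2})$ as $t\to\pm\infty$;
\item[(c)] $\|\one(|N|\leq c|t|)\,e^{-itH_0}P_\pm\varphi\|=O(t^{-2})$ as $|t|\to\infty$, for every finitely supported $\varphi$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Cover $\T^d$ by finitely many neighborhoods $U_k$ from Lemma \ref{lem_prop}, with associated $w_k$, $J_k$ and $c_k$. Take a smooth partition of unity $\sum_k\chi_k=1$ with $\chi_k\in C_c^\infty(U_k;\R)$. Set $G_k:=\Op(\chi_k)E^{H_0}(J_k)$, $J:=\bigcap_kJ_k$, $c:=\min_kc_k$, and
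$$
P_+:=\sum_kG_k\,\one(w_k\cdot N\geq0),\qquad P_-:=\sum_kG_k\,\one(w_k\cdot N<0).
$$
Then $G=\sum_kG_k$, which gives (a). Assertion (b) follows from \eqref{eq_prop} with $r=0$. For (c), observe that $P_\pm\varphi=\sum_kG_k\varphi_k$ with each $\varphi_k$ finitely supported. For large $r$, the support of $\varphi_k$ lies in both half-spaces $\{\pm w_k\cdot\mu\geq-r\}$, so \eqref{eq_prop} applies for both signs of $t$.
\end{proof}

\section{Proof of the main result}\label{sec_proof}

The four hypotheses enter only through the next lemma, which is the Enss condition for the perturbation.

\begin{Lemma}\label{lem_enss}
Under \eqref{eq_C1}--\eqref{eq_C4}, the operator $Z:=H-H_0$ in $\HH$ is compact and satisfies
\begin{equation}\label{eq_enss}
\int_0^\infty\dd r\,\big\|Z\,\one(|N|>r)\big\|<\infty.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\phi_1,\dots,\phi_4$ be the integrands in \eqref{eq_C1}--\eqref{eq_C4}, and let $\Phi_1,\dots,\Phi_4$ be the same expressions with the upper limit $2r$ removed. The intervals $(r_k,2r_k)$ with $r_k=(3/2)^kr$ and $k\geq0$ cover $(r,\infty)$. Hence $\Phi_j(r)\leq\sum_k\phi_j(r_k)$, and $\int_1^\infty\Phi_j\leq3\int_1^\infty\phi_j<\infty$.

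Put $p:=0$ on $A(F_-)$, and $\kappa(\e):=\sqrt{p(\e)p(\overline\e)}-\sqrt{p_0(\e)p_0(\overline\e)}$ for $\e\in A(X)$. By \eqref{eq_kernel} we have $Z=D-T_0-T_+$, where $D$ is multiplication by
$$
D(x):=R(x)-R_0(x)+\deg_{F_+}(x)+\sum_{\e\in A(X)_x}\big(p(\e)-p_0(\e)\big)
$$
and
$$
[T_0\varphi](x):=\sum_{\e\in A(X)_x}\kappa(\e)\varphi(t(\e)),\qquad
[T_+\varphi](x):=\sum_{\e\in A(F_+)_x}\sqrt{p(\e)p(\overline\e)}\,\varphi(t(\e)).
$$
There is a constant $C$ such that
\begin{equation}\label{eq_kappa}
|\kappa(\e)|\leq C\big(|p(\e)-p_0(\e)|+|p(\overline\e)-p_0(\overline\e)|\big).
\end{equation}
If $m_0(\e)=0$, this follows from $\sqrt{ab}\leq a+b$. Otherwise it follows from $|\sqrt{ab}-\sqrt{a_0b_0}|\leq|ab-a_0b_0|/\sqrt{a_0b_0}$, because $p$ is bounded and $p_0$ takes finitely many values.

By periodicity, some number $\ell$ bounds the cardinality of every $A(X)_x$, as well as $|\lfloor t(\e)\rfloor-\lfloor o(\e)\rfloor|$ for every $\e\in A(X)$. Let $r\geq\ell+1$ be so large that all endpoints of edges in $F_-$ satisfy $|x|\leq r-\ell$, and let $\varphi$ be a unit vector supported in $\{|x|>r\}$. Then, using \eqref{eq_kappa} for the second bound,
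\begin{align*}
\|D\varphi\|&\leq\Phi_4(r)+\Phi_2(r)+\ell\,\Phi_1(r),\\
\|T_0\varphi\|&\leq\ell\sup_{|t(\e)|>r}|\kappa(\e)|\leq2C\ell\,\Phi_1(r-\ell).
\end{align*}
For the new edges we use the Cauchy--Schwarz inequality and reverse the edges, as in \cite{RT}, but we keep the decay of both factors:
\begin{align*}
\|T_+\varphi\|^2&\leq\sum_x\Big(\sum_{\substack{\e\in A(F_+)_x\\|t(\e)|>r}}p(\e)\Big)\Big(\sum_{\e\in A(F_+)_x}p(\overline\e)\,|\varphi(t(\e))|^2\Big)\\
&\leq\Phi_3(r)\sum_y\deg_{F_+}(y)\,|\varphi(y)|^2\leq\Phi_3(r)\,\Phi_2(r).
\end{align*}
Since $\sqrt{\Phi_2\Phi_3}\leq\Phi_2+\Phi_3$ and $Z$ is bounded, \eqref{eq_enss} follows. Its integrand is non-increasing, and so tends to $0$. Thus $Z$ is the norm limit of the finite rank operators $Z\,\one(|N|\leq r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\tau$ be the set given by Lemma \ref{lem_tau}. For each $\lambda\notin\tau$ we fix $J$, $c$ and $P_\pm$ as in Proposition \ref{prop_inout}.

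\emph{(i) The spectrum of $H_0$.} Let $\DD$ be the linear span of all vectors $P_\pm\varphi$, with $\lambda\notin\tau$ and $\varphi$ finitely supported. Let $\psi\in\DD$, and let $\varphi'$ be finitely supported. By (c), the measure $\langle E^{H_0}(\cdot)\psi,\varphi'\rangle$ has an integrable Fourier transform, so it vanishes on Lebesgue null sets. The vectors $\varphi'$ are dense, and hence $\psi\in\HH_{ac}(H_0)$. By (a), the closure of $\DD$ contains $E^{H_0}(J)\HH$ for each of the intervals $J$, and these cover $\R\setminus\tau$. Since $\tau$ is finite, we conclude that
\begin{equation}\label{eq_ac}
\overline\DD=\HH_{ac}(H_0)=E^{H_0}(\R\setminus\tau)\HH.
\end{equation}
This proves assertions 1 and 2 for $H_0$.

\emph{(ii) Existence of the wave operators.} If $Y$ is a vector or a bounded operator, then
$$
\|Ze^{-itH_0}Y\|\leq\|Z\|\,\big\|\one(|N|\leq c|t|)e^{-itH_0}Y\big\|+\big\|Z\,\one(|N|>c|t|)\big\|\,\|Y\|.
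$$
By \eqref{eq_enss} and (c), the left-hand side is integrable on $\R$ for $Y\in\DD$. By \eqref{eq_enss} and (b), it is integrable on $\{\pm t>0\}$ for $Y=P_\pm$. Now the derivative of $e^{itH}e^{-itH_0}$ is $ie^{itH}Ze^{-itH_0}$. The first integrability statement and \eqref{eq_ac} thus show that
$$
W_\pm:=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}P_{ac}(H_0)
$$
exist. Like all wave operators \cite[Sec.~XI.3]{RS3}, they are isometric on $\HH_{ac}(H_0)$ and satisfy $f(H)W_\pm=W_\pm f(H_0)$ for bounded Borel functions $f$. In particular, their ranges are closed subspaces of $\HH_{ac}(H)$. Since $\Ran P_\pm\subset\overline\DD$, the second integrability statement gives
\begin{equation}\label{eq_compact}
(W_\pm-1)P_\pm=i\int_0^{\pm\infty}\dd t\,e^{itH}Ze^{-itH_0}P_\pm.
\end{equation}
This is a norm convergent integral of compact operators, and so it is compact.

\emph{(iii) The spectrum of $H$.} Fix $\lambda\notin\tau$, and choose $g\in C_c(J)$ equal to $1$ on an open interval $J'\ni\lambda$. The operator $g(H)-g(H_0)$ is compact, as one sees by approximating $g$ by polynomials. By (a) we have $(G-1)g(H_0)=0$, and therefore
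$$
(G-1)E^H(J')=(G-1)\big(g(H)-g(H_0)\big)E^H(J')
$$
is compact. Taking adjoints in \eqref{eq_compact}, we see that $P_+^*W_+^*+P_-^*W_-^*-G$ is compact too. Hence there is a compact operator $K$ such that
\begin{equation}\label{eq_key}
E^H(J')=\big(P_+^*W_+^*+P_-^*W_-^*\big)E^H(J')+K.
\end{equation}
Multiply this identity on the right by $1-P_{ac}(H)$. Both $W_\pm^*$ vanish on $\HH_{ac}(H)^\perp$, so the projection $E^H(J')(1-P_{ac}(H))$ is compact, and thus of finite rank. This means that in $J'$ the operator $H$ has no singular continuous spectrum, and only finitely many eigenvalues counted with multiplicity. Finitely many intervals $J'$ cover the compact set $I\cap\sigma(H)$, which proves assertions 1 and 2 for $H$.

\emph{(iv) Completeness.} Let $\psi\in\HH_{ac}(H)$ be orthogonal to $\Ran W_+$. Apply \eqref{eq_key} to $e^{-itH}\psi$. The intertwining relation and $W_+^*\psi=0$ give
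$$
\|E^H(J')\psi\|\leq\big\|P_-^*e^{-itH_0}W_-^*E^H(J')\psi\big\|+\|Ke^{-itH}\psi\|.
$$
Let $t\to+\infty$. The last term tends to $0$, because $K$ is compact and $e^{-itH}\psi\to0$ weakly by the Riemann--Lebesgue lemma. By (b),
$$
\big\|P_-^*e^{-itH_0}\one(|N|\leq ct)\big\|=\big\|\one(|N|\leq ct)\,e^{itH_0}P_-\big\|\to0.
$$
So $P_-^*e^{-itH_0}\to0$ strongly, and the first term tends to $0$ as well. Thus $E^H(J')\psi=0$. The intervals $J'$ cover $\R\setminus\tau$, and $E^H(\tau)\psi=0$, whence $\psi=0$. This shows that $\Ran W_+=\HH_{ac}(H)$. Exchanging the signs gives $\Ran W_-=\HH_{ac}(H)$.

Finally, by \eqref{eq_ac} the local wave operators exist and are equal to $W_\pm E^{H_0}(I)=E^H(I)W_\pm$. Their range is therefore $E^H(I)\HH_{ac}(H)$, which is assertion 3.
\end{proof}

It remains to check the example of Section \ref{sec_intro}.

\begin{proof}[Proof of Example \ref{ex_all}]
Here $R=R_0=0$, and \eqref{eq_C1} and \eqref{eq_C4} hold trivially. Since $\alpha<-d$, we have $\sum_{|y|\geq r}(1+|y|)^\alpha\leq C'(1+r)^{\alpha+d}$ for all $r\geq0$. The case $r=0$ gives $\deg_{F_+}(x)\leq CC'(1+|x|)^\alpha$, so $\deg_m$ is bounded and \eqref{eq_C2} holds. The integrand in \eqref{eq_C3} is at most $CC'(1+r)^{\alpha+d}$, which is integrable because $\alpha<-d-1$.
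\end{proof}

\end{document}
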